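\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathfrak{P}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Poissonian joinings and their covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Roy's structure theorem for infinitely
divisible joinings of Poisson suspensions. A second moment computation
replaces the representation theory of infinitely divisible point
processes. The description of these joinings by Markov operators and the
criterion for strong disjointness follow in a few lines.
\end{abstract}

\maketitle

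\section{Introduction}

There is an easy way to couple two Poisson measures: throw a Poisson
family of pairs $(x,y)$, give the $x$'s to the first configuration and the
$y$'s to the second, and complete each side with independent Poisson
points. The central result of Roy's paper \cite{Roy09}, Theorem 4.2 there,
says that every infinitely divisible joining of two Poisson suspensions
arises in this manner. Through it, joinings of infinite measure preserving
systems can be studied by means of probability preserving ones.

Roy's proof starts from the existence and uniqueness of the KLM measure,
that is, from the L\'evy--Khintchine theorem for point processes
(see \cite{MKM}), which he extends to pairs of configurations on a
topological model of the bases. He then decomposes this measure and locates
its support. The same joinings were reached through Markov operators by
Derriennic, Fr\k{a}czek, Lema\'nczyk and Parreau \cite{DFLP}, and the later
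account \cite{JRR} refers to these two papers for the proofs. Without the
dynamics the question is older. Dwass and Teicher \cite{DT} related
infinitely divisible vectors to multivariate Poisson laws, and Milne
\cite{Milne} gave the generating functional of an infinitely divisible pair
of Poisson processes on the line. We know Milne's result from Johnson and
Goodman \cite{JG}, who also note that the intensity of the pairs is the
cross-covariance.

We prove the theorem (Theorem \ref{thm:structure} below) without any
representation theorem for infinitely divisible laws, even in finite
dimension. The intensity of the pairs is \emph{defined} as the covariance
of the two configurations. An $n$-th convolution root of the joining has
Poisson marginals with intensities divided by $n$, so it seldom puts two
points on the same side in a given set of finite measure. Its generating
functional is therefore given by its means and covariance, up to
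$O(n^{-2})$, and it remains to take the $n$-th power. The idea is that of
the classical law of small numbers, which has long been used to
\emph{construct} bivariate Poisson laws from Bernoulli pairs
(see \cite{Kaw} and \cite[Section 4]{JG}). Our contribution is to apply it
to arbitrary roots, by means of one pointwise inequality. The theorems
themselves are not new.

We finish with two companion results, Theorems 4.5 and 4.8 of
\cite{Roy09}, on Markov operators and on strong disjointness. For the first
one, \cite{Roy09} appeals to L\'evy measures a second time, and this too is
avoided. The mixing and spectral results of that paper are not considered
here.

\section{Poisson suspensions}

\subsection{Poisson measure}

A \emph{base} $(X,\mathcal{A},\mu,T)$ is a standard Borel space with a
$\sigma$-finite measure and a measure preserving automorphism. We do not
need $\mu$ to be continuous or infinite. Write $X^{*}$ for the set of
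measures $\omega$ on $X$, with the $\sigma$-algebra $\mathcal{A}^{*}$
generated by the evaluations $\omega\mapsto\omega(A)$, and abbreviate
$\int f\,d\omega$ to $\omega(f)$.

The \emph{Poisson measure} $\mu^{*}$ is the law of a random sum of Dirac
masses $N$ whose values on disjoint sets are independent, $N(A)$ being
Poisson with mean $\mu(A)$. In particular, if $\mu(A)<\infty$,
\begin{equation}\label{eq:factorial}
\E\left[N(A)(N(A)-1)\right]=\mu(A)^{2}.
\end{equation}
With $T_{*}\omega=\omega\circ T^{-1}$, we get the \emph{Poisson suspension}
$(X^{*},\mathcal{A}^{*},\mu^{*},T_{*})$.

\subsection{Generating functionals}\label{sub:gf}

Let $\mathcal{U}_{X}$ be the set of measurable $u:X\to[0,1]$ which vanish
outside a set of finite measure. For $u\in\mathcal{U}_{X}$ put
\[
e_{u}(\omega)=\exp\int_{X}\log(1-u)\,d\omega\in[0,1],
\]
with $\log0=-\infty$. Thus
$e_{u}\left(\sum_{i}\delta_{x_{i}}\right)=\prod_{i}(1-u(x_{i}))$ and
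$e_{u}(\omega+\omega')=e_{u}(\omega)e_{u}(\omega')$. The exponential formula
for Poisson measures, immediate for simple $u$ and extended by monotone
approximation, reads
\begin{equation}\label{eq:poisson}
\int_{X^{*}}e_{u}\,d\mu^{*}=e^{-\mu(u)}.
\end{equation}

The family of the $e_{u}$ contains $1$ and is stable under products. It
generates $\mathcal{A}^{*}$, since $u=\frac{1}{2}1_{A}$ gives
$e_{u}(\omega)=2^{-\omega(A)}$. By the monotone class theorem, it is total
in $L^{2}(\mu^{*})$, and a probability on $X^{*}$ is determined by the
integrals of the $e_{u}$. For the same reason, if $(Y,\mathcal{B},\nu,S)$ is
a second base, the law of a random pair $(N,M)\in X^{*}\times Y^{*}$ is
determined by its \emph{generating functional}
\[
(u,v)\mapsto\E\left[e_{u}(N)e_{v}(M)\right],\qquad
u\in\mathcal{U}_{X},\ v\in\mathcal{U}_{Y}.
\]

\section{Poissonian joinings}

Two bases $(X,\mathcal{A},\mu,T)$ and $(Y,\mathcal{B},\nu,S)$ are now fixed.
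A \emph{joining} of their suspensions is a $T_{*}\times S_{*}$-invariant
probability on $X^{*}\times Y^{*}$ with marginals $\mu^{*}$ and $\nu^{*}$.

\subsection{Infinite divisibility and sub-joinings}\label{sub:sub}

Pairs of measures are added coordinate by coordinate, and $*$ denotes the
resulting convolution of laws.

\begin{defn}
A joining is \emph{Poissonian} if it is infinitely divisible (ID): for each
$n\geq1$, it is the law of a sum of $n$ independent and identically
distributed random elements of $X^{*}\times Y^{*}$.
\end{defn}

As in \cite{JRR}, call \emph{sub-joining} a $T\times S$-invariant measure
$\gamma$ on $X\times Y$ whose marginals satisfy $\tilde{\mu}\leq\mu$ and
$\tilde{\nu}\leq\nu$. The measures $\mu'=\mu-\tilde{\mu}$ and
$\nu'=\nu-\tilde{\nu}$ are then invariant too. The coupling described in
the introduction is
\[
\PP_{\gamma}=\left(\mu'^{*}\otimes\delta_{0}\right)*\widetilde{\gamma^{*}}*
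\left(\delta_{0}\otimes\nu'^{*}\right),
\]
where $0$ is the null measure and $\widetilde{\gamma^{*}}$ is the joint law
of the projections on $X$ and $Y$ of a configuration with law $\gamma^{*}$.

Apply \eqref{eq:poisson} to each of the three factors, using for $\gamma$
the function $1-(1-u(x))(1-v(y))=u(x)+v(y)-u(x)v(y)$. We find that the
generating functional of $\PP_{\gamma}$ is
\begin{equation}\label{eq:model}
\exp\left(-\mu(u)-\nu(v)+\gamma(u\otimes v)\right).
\end{equation}
Taking $v=0$ or $u=0$ shows that $\PP_{\gamma}$ has marginals $\mu^{*}$ and
$\nu^{*}$, and replacing $(u,v)$ by $(u\circ T,v\circ S)$ shows that it is
invariant. Dividing $\mu'$, $\gamma$ and $\nu'$ by $n$ gives an $n$-th
convolution root. So $\PP_{\gamma}$ is a Poissonian joining. By
\eqref{eq:model} it determines $\gamma$, and $\gamma=0$ gives the product
joining.

\subsection{Convolution roots}

Let $(N,M)$ be distributed according to a joining, and consider the measure
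\[
m(C)=\E\left[(N\otimes M)(C)\right],\qquad C\in\mathcal{A}\otimes\mathcal{B}.
\]
It is $T\times S$-invariant. It is finite on products of sets of finite
measure, because Poisson variables are square integrable.

\begin{lem}\label{lem:roots}
If the joining is Poissonian, then $m\geq\mu\otimes\nu$ and, for all
$u\in\mathcal{U}_{X}$ and $v\in\mathcal{U}_{Y}$,
\begin{equation}\label{eq:key}
\E\left[e_{u}(N)e_{v}(M)\right]
=\exp\bigl(-\mu(u)-\nu(v)+\Cov(N(u),M(v))\bigr).
\end{equation}
\end{lem}

\begin{proof}
Fix $n$ and realize $(N,M)$ as a sum of independent pairs
$(N_{i},M_{i})$, $1\leq i\leq n$, with a common law. Since
$\E[e_{u}(N_{1})]^{n}=e^{-\mu(u)}$ for every $u$, the law of $N_{1}$ is
$(\mu/n)^{*}$. Likewise that of $M_{1}$ is $(\nu/n)^{*}$. Taking
expectations in $N\otimes M\geq\sum_{i\neq j}N_{i}\otimes M_{j}$ gives
$m\geq(1-\frac{1}{n})\,\mu\otimes\nu$. As $n$ is arbitrary, the first
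assertion follows.

Let $u$ and $v$ vanish outside sets $A$ and $B$ of finite measure, and put
$k=N_{1}(A)$, $l=M_{1}(B)$. Almost surely,
\begin{equation}\label{eq:pointwise}
\bigl|e_{u}(N_{1})e_{v}(M_{1})-(1-N_{1}(u))(1-M_{1}(v))\bigr|
\leq k(k-1)+l(l-1).
\end{equation}
Indeed, let $r=\max(k,l)$. If $r\leq1$, the two products are equal. If
$r\geq2$, the first lies in $[0,1]$ and each factor of the second lies in
$[1-r,1]$, so the left side is at most $1+(r-1)^{2}\leq r(r-1)$.

By \eqref{eq:factorial}, the right side of \eqref{eq:pointwise} has
expectation $(\mu(A)^{2}+\nu(B)^{2})/n^{2}$. Covariances add over
independent summands, so $\Cov(N_{1}(u),M_{1}(v))=c/n$ with
$c=\Cov(N(u),M(v))$. Hence
\begin{align*}
\E\left[e_{u}(N)e_{v}(M)\right]
&=\E\left[e_{u}(N_{1})e_{v}(M_{1})\right]^{n}\\
&=\left[\left(1-\frac{\mu(u)}{n}\right)\left(1-\frac{\nu(v)}{n}\right)
+\frac{c}{n}+O\left(\frac{1}{n^{2}}\right)\right]^{n},
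\end{align*}
and \eqref{eq:key} follows on letting $n\to\infty$.
\end{proof}

\subsection{The structure theorem}\label{sub:structure}

Let $\PP$ be a joining for which the two conclusions of Lemma
\ref{lem:roots} hold. By the first one,
\[
\gamma=m-\mu\otimes\nu
\]
is a positive $\sigma$-finite measure, the difference being taken on
products of sets of finite measure. It is $T\times S$-invariant because $m$
and $\mu\otimes\nu$ are, and $\gamma(u\otimes v)=\Cov(N(u),M(v))$.

Take $u=1_{A}$ and $v=1_{B}$ in \eqref{eq:key}, with $A$ and $B$ of finite
measure. As $e_{u}\leq1$,
\[
e^{-\mu(A)-\nu(B)+\gamma(A\times B)}\leq\E\left[e_{v}(M)\right]=e^{-\nu(B)},
\]
that is, $\gamma(A\times B)\leq\mu(A)$. Letting $B$ increase to $Y$, we see
that the first marginal of $\gamma$ is at most $\mu$. Symmetrically, the
second is at most $\nu$. So $\gamma$ is a sub-joining, and comparing
\eqref{eq:model} with \eqref{eq:key} gives $\PP=\PP_{\gamma}$. Together with
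Section \ref{sub:sub}, this establishes the main result.

\begin{thm}[Roy]\label{thm:structure}
A joining $\PP$ of $(X^{*},\mathcal{A}^{*},\mu^{*},T_{*})$ and
$(Y^{*},\mathcal{B}^{*},\nu^{*},S_{*})$ is Poissonian if and only if
\[
\PP=\left(\mu'^{*}\otimes\delta_{0}\right)*\widetilde{\gamma^{*}}*
\left(\delta_{0}\otimes\nu'^{*}\right),
\]
where $\mu=\mu'+\tilde{\mu}$ and $\nu=\nu'+\tilde{\nu}$ are decompositions
into $T$-invariant and $S$-invariant measures respectively, and $\gamma$ is
a $T\times S$-invariant measure with marginals $\tilde{\mu}$ and
$\tilde{\nu}$. These measures are unique and, for $A$ and $B$ of finite
measure,
\[
\gamma(A\times B)=\Cov_{\PP}(N(A),M(B)).
\]
\end{thm}

\begin{rem}
The proof needs $n$-th roots only for infinitely many $n$, and does not
assume them invariant. The transformations served only to check invariance,
so the argument applies unchanged to measure preserving actions of any
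group.
\end{rem}

\subsection{Markov operators}

The Markov operator $\Psi:L^{2}(\mu^{*})\to L^{2}(\nu^{*})$ of a joining is
defined by $\langle\Psi F,G\rangle=\E[F(N)\overline{G(M)}]$. To state the
next theorem we need the classical identification of $L^{2}(\mu^{*})$ with
the symmetric Fock space over $L^{2}(\mu)$ (see \cite[Chapter 18]{LP}). If
$f$ is real, bounded and zero outside a set of finite measure, it sends
$\omega\mapsto\omega(f)-\mu(f)$ to $f$, and the function of mean one
\[
\mathcal{E}_{f}:\sum_{i}\delta_{x_{i}}\mapsto
e^{-\mu(f)}\prod_{i}(1+f(x_{i}))
\]
to $\bigoplus_{n\geq0}f^{\otimes n}/\sqrt{n!}$. The \emph{exponential} of a
contraction $\Phi:L^{2}(\mu)\to L^{2}(\nu)$ is
$\widetilde{\Phi}=\bigoplus_{n\geq0}\Phi^{\otimes n}$, so that
\begin{equation}\label{eq:fock}
\langle\widetilde{\Phi}\mathcal{E}_{f},\mathcal{E}_{g}\rangle
=e^{\langle\Phi f,g\rangle}.
\end{equation}
Since $\mathcal{E}_{-u}=e^{\mu(u)}e_{u}$, formula \eqref{eq:key} is the case
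$f=-u$, $g=-v$ of
\begin{equation}\label{eq:keybis}
\E\left[\mathcal{E}_{f}(N)\mathcal{E}_{g}(M)\right]=e^{\Cov(N(f),M(g))}.
\end{equation}

\begin{thm}[\cite{DFLP}, \cite{Roy09}]
The Poissonian joinings are exactly the joinings for which
$\Psi=\widetilde{\Phi}$ with $\Phi$ a contraction. In that case
$\Phi U_{T}=U_{S}\Phi$ and $\Phi$ is sub-Markov: it preserves positivity,
$\Phi1\leq1$ and $\Phi^{*}1\leq1$.
\end{thm}

\begin{proof}
Consider $\PP_{\gamma}$. By the Cauchy--Schwarz inequality and the bounds on
the marginals, $\langle\Phi f,g\rangle=\gamma(f\otimes\bar{g})$ defines a
contraction. It is sub-Markov and intertwines the Koopman operators $U_{T}$
and $U_{S}$ because $\gamma$ is a sub-joining. By \eqref{eq:model} and
\eqref{eq:fock}, $\Psi$ and $\widetilde{\Phi}$ have the same coefficients on
the total families $\{\mathcal{E}_{-u}\}$ and $\{\mathcal{E}_{-v}\}$, so
they are equal.

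Conversely, suppose $\Psi=\widetilde{\Phi}$. Then
$\langle\Phi f,g\rangle=\Cov(N(f),M(g))$, so \eqref{eq:fock} gives
\eqref{eq:keybis} for all $f$ and $g$ as above, and in particular
\eqref{eq:key}. Now take $f=s1_{A}$ and $g=-1_{B}$, with $s>0$ and $A$, $B$
of finite measure. Since $\mathcal{E}_{f}$ is positive with mean one and
$\mathcal{E}_{g}\leq e^{\nu(B)}$, \eqref{eq:keybis} yields
\[
-s\Cov(N(A),M(B))\leq\nu(B).
\]
Letting $s\to\infty$, we get $m(A\times B)\geq\mu(A)\nu(B)$. The monotone
class theorem, applied inside each such rectangle, gives
$m\geq\mu\otimes\nu$. Both conclusions of Lemma \ref{lem:roots} hold, so
Section \ref{sub:structure} shows that the joining is some $\PP_{\gamma}$.
\end{proof}

\subsection{Strong disjointness and ID-disjointness}

The bases are \emph{strongly disjoint} (see \cite{Aar}) if no
$T\times S$-invariant measure has marginals $c_{1}\mu$ and $c_{2}\nu$ with
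$0<c_{1},c_{2}<\infty$. The suspensions are \emph{ID-disjoint} if the
product is their only Poissonian joining. Here $\mu$ and $\nu$ are assumed
nonzero.

\begin{thm}[Roy]
ID-disjointness of the suspensions implies strong disjointness of the
bases. When both bases are ergodic, the two properties are equivalent.
\end{thm}

\begin{proof}
By Theorem \ref{thm:structure}, ID-disjointness means that $0$ is the only
sub-joining. An invariant measure with marginals $c_{1}\mu$ and $c_{2}\nu$,
divided by $\max(c_{1},c_{2})$, is a nonzero sub-joining. This proves the
first claim. Conversely, the marginals of a nonzero sub-joining have
nonzero invariant densities, bounded by $1$, with respect to $\mu$ and
$\nu$. If the bases are ergodic, these densities are positive constants,
and the bases are not strongly disjoint.
\end{proof}

\end{document}
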